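# Proofs without syntax for classical and intuitionistic first-order logic with equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes proved that a proposition is classically true if and only if it has a combinatorial proof: a skew fibration from a nicely coloured cograph. We extend this theorem to first-order logic with equality, both classical and intuitionistic, with all connectives and both quantifiers. Intuitionistic validity is captured by a reachability condition in a directed graph attached to a classical proof. Two variations capture the logic of constant domains and the logic of Kripke models with a greatest world. Correctness is decidable in polynomial time.

## 1. Known results and the new theorem

Hughes [1] proved that combinatorial proofs are sound and complete for classical propositional logic, and are checkable in polynomial time. The strongest extensions I know are these.

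- **Classical first-order logic without equality:** Hughes [2], with a second proof and a full completeness theorem by Hughes, Straßburger and Wu [3].
- **The propositional (∧, ⇒) fragment of intuitionistic logic:** Heijltjes, Hughes and Straßburger [4].
- **Several propositional modal logics:** Acclavio and Straßburger [5], and Acclavio, Catta and Straßburger [6].

To my knowledge, combinatorial proofs have not been given for intuitionistic disjunction, intuitionistic quantifiers, intermediate logics, or built-in equality. Wallen's matrix characterization [7] covers first-order intuitionistic logic. However, it uses explicit substitutions for terms and for prefixes naming worlds, and its spanning condition is coNP-hard to check.

**The logics.** Formulas use ⊤, ⊥, ∧, ∨, ⇒, ∀, ∃, equality, and arbitrary predicate and function symbols. We count ⊤ and ⊥ as atoms and write ¬A for A ⇒ ⊥.

A *Kripke model* consists of a poset of worlds, an algebra D for the function symbols, nonempty subalgebras D_w, and interpretations of the predicates on each D_w. Domains and predicates increase with w. Equality at w is a congruence on D_w for all functions and predicates. Forcing, written ⊩, is defined as usual [8]. We consider validity in four classes of models.

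| L | Models | Logic |
|---|---|---|
| CL | one world | classical logic |
| J | there is a greatest world | a first-order extension of Jankov's logic of weak excluded middle |
| CD | D_w = D for all w | the logic of constant domains |
| I | all models | intuitionistic logic |

Section 2 defines the graph G(φ) of a sentence φ and the notion of an *L-proof* h: C → G(φ).

**Theorem 1.** *Let L be CL, J, CD or I.*

*(a) A sentence φ is L-valid if and only if G(φ) has an L-proof.*

*(b) Whether a given h: C → G is an L-proof is decidable in polynomial time.*

*(c) A cut-free classical (respectively intuitionistic) sequent proof of φ, with atomic initial sequents and n steps, yields a CL-proof (respectively I-proof) with at most 2n + 1 nodes.*

*(d) For CL, the equivalence in (a) holds for every combinatorial formula G. Its propositional case of height one is Hughes's theorem, with his definition of proof.*

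An L-proof stores no witness terms, no worlds and no order of logical inferences. Without equality, it is just a coloured graph structure C and a map h. With equality, a colour class also records how its equations are applied. Section 8 shows that simply omitting this information makes correctness undecidable.

I do not claim analogues of the canonicity and full completeness results of [3, 4].

**Sources of ideas.** Recovering witnesses by unification follows Hughes [2], and the acyclicity condition follows Miller [9]. The reachability condition descends from the criteria of Lamarche [10] and Bellin [11] for intuitionistic linear proof nets. It is also related to dependency tracking in the sequent calculi of Kashima and Shimura [12] and of de Paiva and Pereira [13]. The proof uses Veldman's fallible worlds [14], tableaux in the style of Fitting [15], and Hughes's fusion construction [1].

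## 2. Definitions

### Graphs

A *cograph* is a nonempty finite graph with no induced path on four vertices. Every cograph with at least two vertices is the disjoint union or the join of two smaller cographs. A *clause* is a maximal stable set.

A graph homomorphism h: A → B is a *skew fibration* if, for every vertex v of A and every neighbour b of h(v), some neighbour x of v has h(x) not adjacent to b. We call x a *lift of b at v*.

A *colouring* is a partition of the vertices into stable sets, called *classes*. It is *nice* if there is no nonempty vertex set U such that

- U meets every class in 0 or 2 vertices, and
- U induces a matching: each vertex of U has exactly one neighbour in U.

For classes of size at most two, this is the definition in [1].

A *nested cograph* is a finite rooted tree, whose root r is not a leaf, with a cograph on the children of each inner node. That cograph is the *body* of the node. Write π(v) for the parent of v.

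The *flattening* is the graph on the leaves in which two leaves are adjacent when they lie at or below adjacent siblings. It is a cograph, because cographs are closed under substitution.

A *skew fibration of nested cographs* h: C → G preserves the root and parents, sends leaves to leaves, and restricts, for each inner node v, to a skew fibration from the body of v to the body of h(v).

### Combinatorial formulas

A *combinatorial formula* is a nested cograph with the following labels. Leaves carry signed atoms a⁺ or a⁻. Inner nodes other than the root carry ⇒, ∀x or ∃x, with a sign. Each variable in a leaf is bound by exactly one ancestor.

We use these names for inner nodes.

- *Strong nodes* are ⇒⁺, ∀⁺ and ∃⁻. *Weak nodes* are ⇒⁻, ∀⁻ and ∃⁺.
- *Eigen nodes* are the strong quantifiers. *Instance nodes* are the weak quantifiers.
- *Doors* are ⇒⁺ and ∀⁺.

Let φ be a sentence with distinct bound variables. Give φ the sign +, and reverse the sign on entering an antecedent. The nodes of **G(φ)** are a root and the occurrences of ⇒, ∀, ∃ and atoms in φ. The parent of a node is the nearest enclosing node, or the root if there is none. Two siblings are adjacent exactly when the smallest subformula containing both is a positive ∧, a negative ∨ or a negative ⇒.

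### Axiomatic colourings

Let h: C → G be a skew fibration into a combinatorial formula. Each node of C inherits the type and sign of its image.

Regard the eigen nodes of C as constants and its instance nodes as unknowns. For a leaf ℓ of C, let a(ℓ) be the atom of h(ℓ), with each variable replaced by the ancestor of ℓ that maps to its binder.

A colouring of the flattening of C is *axiomatic* if every class has one of the following forms. The positive leaf of a class, if there is one, is its *head*. We write ≐ for a unification constraint.

- **(A1)** A single leaf ⊤⁺. If L is CL or J, a single leaf ⊥⁻ is also allowed.
- **(A2)** A leaf ⊥⁻ and any positive leaf.
- **(A3)** A negative leaf ℓ and a positive leaf m, with the constraint a(ℓ) ≐ a(m).
- **(A4)** An equality chain, defined next. This form is needed only when equality is present.

An *address* is a nonempty word (f₁,i₁)…(f_q,i_q), where f₁ is a predicate symbol (possibly =), the other f_j are function symbols, and i_j is an argument place of f_j. It determines an atom Z[·] with one hole, by filling all other argument places with fresh unknowns.

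An *equality chain* consists of a head m, an optional negative leaf ℓ, and a list e₁,…,e_k of further negative leaves labelled by equations, where k ≥ 0. Each e_j carries an address, with context Z_j, and an orientation s_j → t_j of a(e_j). Put a₀ = a(ℓ). If ℓ is absent, let a₀ be the atom z = z for a fresh unknown z. The constraints are

a₀ ≐ Z₁[s₁],  Z₁[t₁] ≐ Z₂[s₂],  …,  Z_k[t_k] ≐ a(m).

For k = 0, the constraint is a₀ ≐ a(m).

Suppose the constraints of all classes have a simultaneous most general unifier σ. A *dependency* is an arc y → x, where x is an instance node and y is an eigen node occurring in σ(x). This is independent of the choice of σ.

### The flow digraph

The *flow digraph* F has the nodes of C as vertices and the following arcs. Parallel arcs are kept distinct.

1. The *tree arcs* π(v) → v.
2. An arc v → π(v) for each non-root node v other than ⇒⁻ and ∀⁻.
3. An arc from each negative leaf to the head of its class, if there is one.
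4. The dependencies, unless L = CD.

The *exit* of a door c is its arc c → π(c) of type 2. The *room* R(c) is the set of nodes reachable from c without using that exit. In particular, c ∈ R(c).

**Definition.** An **L-proof** of G is a skew fibration h: C → G, together with a colouring of the flattening of C, satisfying three conditions.

- **(P1)** The colouring is nice and axiomatic, and its constraints are unifiable.
- **(P2)** The tree arcs and dependencies form an acyclic digraph. If L = CD, it remains acyclic after adding c → v for all doors c and all v ∈ R(c) ∖ {c}.
- **(P3)** If L ≠ CL, no room contains the root.

Thus **an intuitionistic proof is a classical proof in which no ⊥⁻ forms a class by itself and every path from a door to the root uses that door's exit.**

### Examples

1. For p ∨ ¬p, pair p⁻ with p⁺ and omit the leaf ⊥⁺. This is a CL-proof. If c is the door of ¬p, the path c → p⁻ → p⁺ → r violates (P3).

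2. For ¬¬(p ∨ ¬p), take two copies n₁, n₂ of the negative implication. The body of n₁ is an edge between p⁺ and ⊥⁻. The body of n₂ is an edge between the door c of ¬p and ⊥⁻. Pair the two p leaves. Pair the ⊥⁻ of n₁ with the ⊥⁺ of c, and pair the remaining two ⊥ leaves. Then R(c) consists of c, n₁ and their leaves, and we have an I-proof.

3. For ∀x(p ∨ Qx) ⇒ (p ∨ ∀y Qy), the identity map with the evident pairs is a CD-proof. It is not an I-proof, because the dependency y → x opens a path from y through p⁻ and p⁺ to the root.

4. For ¬(p ∧ q) ⇒ (¬p ∨ ¬q), pair the p leaves, pair the q leaves, leave ⊥⁻ as a singleton, and omit both leaves ⊥⁺. This is a J-proof.

## 3. Two lemmas on cographs

**Lemma 2.** *If h: A → B is a skew fibration of cographs and K is a clause of B, then h⁻¹(K) is a clause of A.*

*Proof.* The set h⁻¹(K) is stable because h is a homomorphism.

For a vertex a of A, let N(a) be the set of neighbours of h(a) in K. It is empty exactly when h(a) ∈ K. If a and a′ are adjacent, then N(a) and N(a′) are comparable under inclusion. Otherwise h(a)h(a′) would be the middle edge of an induced four-vertex path.

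Suppose h⁻¹(K) is not maximal. Among the vertices outside it with no neighbour in it, choose v with |N(v)| least. Lifting an element of N(v) at v gives a neighbour whose N-set is properly contained in N(v). Choose a neighbour x of v with |N(x)| least. Then N(x) ⊊ N(v).

By the choice of v, the vertex x lies outside h⁻¹(K) and has a neighbour u ∈ h⁻¹(K). Hence h(u) ∈ N(x) ⊆ N(v).

Let x′ be a lift of h(u) at v. Then u, x, v, x′ is a path on distinct vertices, and neither uv nor ux′ is an edge. Since A is a cograph, xx′ is an edge. As h(u) ∈ N(x) ∖ N(x′), comparability gives N(x′) ⊊ N(x). This contradicts the choice of x. ∎

**Lemma 3.** *Every clause K of a nicely coloured cograph contains a whole class.*

*Proof.* Suppose not. In each class κ choose t(κ) ∉ K. Draw an arc κ → κ′ when t(κ) has a neighbour in κ′ ∩ K. Every class has an outgoing arc because K is maximal. There are no loops because classes are stable.

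Take a shortest directed cycle κ₁,…,κ_m, with indices modulo m. Put t_i = t(κ_i), and choose s_{i+1} ∈ κ_{i+1} ∩ K adjacent to t_i.

The s_i are pairwise nonadjacent. By minimality of the cycle, t_i is adjacent to s_j only for j = i + 1. An edge t_i t_j would therefore give an induced path s_{i+1}, t_i, t_j, s_{j+1}. So the s_i and t_i together induce a matching and meet each class in 0 or 2 vertices. This contradicts niceness. ∎

These two lemmas already give the soundness half of Hughes's theorem, without the theorem of Kotzig used in [1].

## 4. Semantics of combinatorial formulas

We temporarily allow *fallible* worlds. These form an upward closed set on which every atom, including ⊥, holds. Fallible worlds force every formula. Consequently, adding or deleting them does not change forcing at the other worlds.

A *state* (w, ρ) is a world with an assignment of elements of D_w to the variables in scope. A *move* at a non-root inner node u leads from (w, ρ) to (w′, ρ′), where:

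- w′ ≥ w, and w′ = w if u is an ∃ node;
- ρ′ extends ρ by a value in D_{w′} if u is a quantifier, and ρ′ = ρ otherwise.

Define *failure at a state* recursively.

- A leaf a⁺ fails if a does not hold. A leaf a⁻ fails if a holds.
- A nonempty set of siblings fails if some clause of the cograph it induces consists of failing nodes.
- A strong node fails if its body fails after some move.
- A weak node fails if its body fails after every move.

A union fails exactly when both parts fail. A join fails exactly when at least one part fails.

Comparing this with the definition of forcing gives, by induction on subformulas, the following. The set of outermost nodes of a positive subformula fails exactly when that subformula is not forced. For a negative subformula, it fails exactly when the subformula is forced. In particular,

> **(1)** the body of the root of G(φ) fails at w if and only if w ⊮ φ.

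Call any combinatorial formula *CL-valid* if the body of its root fails in no ordinary one-world model.

Consider formulas of height one with labels p⁺, p⁻, ⊤⁺ and ⊥⁺, read as p, ¬p, 1 and 0. These are Hughes's combinatorial propositions. CL-validity says that every clause contains 1 or a dual pair, which is his notion of truth. A CL-proof is a skew fibration from a nicely coloured cograph whose classes are singletons 1 or dual pairs, which is his notion of proof. So Sections 6 and 7 will prove both (a) and (d).

## 5. The structure of rooms

Assume (P3). Call a node *live* if it reaches the root in F, and *dead* otherwise. Put

S(v) = {doors c : v ∈ R(c)}.

Two facts follow directly from the definitions and (P3).

> **(2)** For an arc u → v, every c ∈ S(u) lies in S(v), unless the arc is the exit of c.
>
> **(3)** Every walk from v to the root uses the exit of every door in S(v).

The next lemma shows that the sets S(v), for live v, form a tree. This tree will supply the worlds that the proof does not record.

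**Lemma 4.**

*(i) If c is a live door, then c ∉ S(π(c)) and S(c) = S(π(c)) ∪ {c}.*

*(ii) If v is live and c ∈ S(v), then S(c) ⊆ S(v).*

*(iii) If v is live and S(v) is nonempty, there is exactly one door γ(v) ∈ S(v) with S(γ(v)) = S(v).*

*Proof.* (i) The node π(c) is live. A shortest path from π(c) to the root does not use the exit of c, since that arc returns to π(c). So c ∉ S(π(c)) by (3). Now apply (2) to the tree arc into c and to the exit of c.

We next show that distinct live doors c and d cannot satisfy both c ∈ S(d) and d ∈ S(c). If they did, a path from c to the root would use both exits. Consider the last use of either. If it is the exit of d, the rest of the path runs from π(d) to the root and avoids the exit of c. But c ∈ S(π(d)) by (2), contradicting (3). The other case is symmetric.

(ii) Take a path from c to v avoiding the exit of c. Its nodes are live and lie in R(c). By the preceding paragraph, no d ∈ S(c) ∖ {c} lies on it. So the path uses no exit of a door in S(c), and (2) gives the inclusion.

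(iii) Follow a path from v to the root until it is first about to use the exit of a door c ∈ S(v). This happens by (3). Then S(v) ⊆ S(c) by (2), and equality follows from (ii). Two distinct such doors would each lie in the other's S-set, which we have excluded. ∎

For live v with S(v) empty, put γ(v) = r. A live door c has γ(c) = c.

## 6. Soundness

Let h: C → G be an L-proof, where G = G(φ) unless L = CL. Suppose the body of the root of G fails at a world w₀ of an L-model. We derive a contradiction.

We may assume there is a greatest world ∞ with D_∞ = D. For CL and J, replace D by the domain of the greatest world. For I and CD, adjoin a fallible greatest world with domain D. By (1), failure at w₀ is preserved.

If L = CL, call every node dead. Otherwise use the terminology of Section 5.

### Ordering the nodes

To the tree arcs and dependencies, add γ(v) → v for each live v with γ(v) ∉ {r, v}. We claim that the resulting digraph is acyclic. For CL and CD this follows directly from (P2).

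For I and J, a cycle would have to use an added arc, so it would contain a live door c. Each arc of the cycle corresponds to a walk in F, so all its nodes are live. The set S weakly increases along each arc, so it is constant on the cycle.

The arc entering c is not a dependency, since dependencies end at instance nodes. It is not an added arc, since γ(c) = c. It is therefore the tree arc, along which S strictly increases by Lemma 4(i). This contradiction proves the claim.

Fix a linear order extending this digraph.

### Assigning worlds and values

Fix d₀ ∈ D_{w₀}. In the chosen order, assign a world w(v) to each node and a value ν(v) to each quantifier node. The *state of v* consists of w(v) and the values on the path from the root to v.

- Put w(r) = w₀.
- If v is strong, make a move at h(v) from the state of π(v). If h(v) fails at that state, choose a move after which its body fails. Otherwise choose any move.
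- If v is weak or a leaf, put w(v) = ∞ when v is dead, and w(v) = w(γ(v)) when v is live. If v is an instance node, let ν(v) be the value of σ(v) in D, reading each eigen node y as ν(y) and every remaining unknown as d₀.

Everything used has already been assigned. We check the following properties at each stage, for the nodes assigned so far.

First, *every* dead node has world ∞, and every live node v has world w(γ(v)). Only strong nodes need comment. A dead strong node has a dead parent, so its move starts and ends at ∞. For a live door, γ(v) = v. A live ∃⁻ node has the same world and the same S-set as its parent.

Second, if u and v are live and S(u) ⊆ S(v), then w(u) ≤ w(v). Use induction on |S(v)|. Equal sets give equal worlds. Otherwise put c = γ(v). Lemma 4(ii) shows that c ∉ S(u), so S(u) ⊆ S(π(c)) by Lemma 4(i). Hence

w(u) ≤ w(π(c)) ≤ w(c) = w(v).

An arc with a live target has a live source, and a dead target has world ∞. With (2), we obtain:

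> **(4)** w(u) ≤ w(v) for every arc u → v of F that is not an exit.

Third, the assignments at weak nodes are legal moves. By (4), w(π(v)) ≤ w(v), with equality for ∃ nodes and for leaves. In particular, all assigned worlds lie above w₀.

For I and J, dependencies belong to F. So (4) puts the value of every eigen node in σ(v) inside D_{w(v)}, and therefore ν(v) ∈ D_{w(v)}. For CL and CD, all domains equal D.

### The contradiction

Call a non-root node v of C *failed* if h(v) fails at the state of π(v).

Suppose v is the root or a failed inner node. Then the body of h(v) fails at the state of v. For strong nodes this follows from our choice of move, and for weak nodes from its legality. By Lemma 2, the body of v has a clause of failed nodes.

Choose such a clause at the root, then at each chosen inner node, and so on. The chosen leaves form a stable set in the flattening. This set is maximal: on the path to any other leaf, the first unchosen node is adjacent to a chosen sibling.

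By Lemma 3, some class consists entirely of failed leaves.

It cannot have form (A1). A leaf ⊤⁺ never fails, and for CL and J the model has no fallible world.

So the class has a head m. Put w = w(m). By (4) and persistence, the atoms of all its negative leaves hold at w, while the atom of m does not.

In case (A2), w is fallible, so the atom of m holds. In case (A3), the two atoms coincide after applying σ. Both cases are contradictory.

In case (A4), a₀ holds at w. Each rewriting step preserves truth because equality is a congruence on D_w. This again makes the atom of m hold, provided all terms in the chain evaluate in D_w.

To verify that proviso, let ℓ be a leaf of the class. Every eigen node in σ(a(ℓ)) is an ancestor of ℓ or has a dependency into an ancestor of ℓ. Its value lies in D_w, by (4) or by constancy of domains. Reading the chain backwards from its head shows that no other eigen node occurs in it. This completes the proof of soundness. ∎

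## 7. Completeness

We first find a closed tableau, then extract an L-proof from it.

### Tableaux

A *position* has a finite poset of worlds, finitely many parameters, and a finite list of *items* (X, w, ρ). Each parameter is *born* at a world. In an item, X is a nonempty set of siblings of G, and ρ assigns closed terms over the parameters to the variables in scope.

A term is *available at w* if all its parameters were born at worlds ≤ w. For CD, every term over the existing parameters is available everywhere.

The initial position has a world w₀, one parameter born there, and the item (body of the root, w₀, ∅). For J there is also a separate world ∞, always kept above all others. For CL, put ∞ = w₀.

The following steps act on an item (X, w, ρ). Items are never removed.

- **Union.** If X is the union of X₁ and X₂, add both items (X_j, w, ρ).
- **Join.** If X is the join of X₁ and X₂, branch, adding one of these items on each branch.
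- **Node.** If X = {u} with u inner, add (body of u, w′, ρ′), as follows.
  - If u is a door and w ≠ ∞, then w′ is a new world, whose strict predecessors are the worlds ≤ w. For all other strong nodes, w′ = w. An eigen node assigns to its variable a new parameter born at w′.
  - If u is weak, choose an existing w′ ≥ w, with w′ = w for ∃⁺. An instance node assigns to its variable a term available at w′.

New worlds and parameters have distinct names throughout the tableau.

A position is *closed* if some of its leaf items form a ground instance of one of (A1)–(A4), with all negative items at worlds ≤ the world of the head, if there is one. An equality chain may use an item more than once.

**Lemma 5.** *If φ is L-valid, then G(φ) has a finite tableau with every branch closed. For CL, the same holds for every CL-valid combinatorial formula.*

*Proof.* Only countably many steps are possible along a branch, and a step remains possible once it becomes so. Apply the steps fairly, stopping at closed positions. If this does not give a finite closed tableau, König's lemma gives an open branch on which every possible step is eventually performed.

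Build a model from the worlds of this branch. Let D be the algebra of terms over its parameters, and let D_w consist of the terms available at w. Let Γ_w be the set of instantiated atoms of negative leaf items at worlds ≤ w.

If ⊥ ∈ Γ_w, make w fallible. Otherwise, the atoms holding at w are ⊤ and those obtainable from

Γ_w ∪ {t = t : t ∈ D_w}

by rewriting with equations of Γ_w in either direction. Equality is then the congruence generated by these equations. The predicates respect it, and all relations increase with w.

Every negative leaf item fails by construction. Every positive leaf item fails because the branch is open. By induction on the number of nodes at or below X, every item (X, w, ρ) fails. Indeed, the branch contains both parts of a union, one part of a join, the result of one move at a strong node, and the results of all moves at a weak node.

For CL and J, no world is fallible, since ⊥⁻ alone closes a position. So we have a countermodel of the required kind. For I and CD, (1) gives w₀ ⊮ φ. Thus w₀ is not fallible, and deleting the fallible worlds gives a countermodel of the required kind. ∎

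### Extracting the skew fibration

Work from the closed positions back to the initial one. At each position we construct:

- a nested cograph with a nice colouring of its flattening;
- a map h from its non-root nodes to G, which satisfies the conditions of a skew fibration except those concerning the root;
- a partition of the body of its root into possibly empty sets P_i, one for each item i = (X_i, w_i, ρ_i).

There will be no edges between different P_i. For each nonempty P_i, the map h: P_i → X_i will be a skew fibration.

**Closed position.** Create one leaf for each use of an item in the closing axiom, and put it in that item's set. There are no edges and there is one class. For (A4), retain the order, orientations and addresses of the chain.

In the remaining cases, the step acts on an item i.

**Union step.** Add the sets of the two new items to P_i. This gives a skew fibration into X_i, since there are no edges between its two parts.

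**Node step at u.** If the set of the new item is empty, change nothing. Otherwise make that set the body of a new node v, put h(v) = u, and add v to P_i as an isolated vertex. The flattening is unchanged.

**Join step.** Let C₁ and C₂ be the structures for the two branches. Let Q₁ and Q₂ be the sets of the new items, mapping to X₁ and X₂. If some Q_j is empty, keep that C_j and discard the other structure.

Otherwise identify the two roots and add all edges between Q₁ and Q₂. Merge the sets belonging to the same old item, and add Q₁ ∪ Q₂ to P_i.

The map remains a homomorphism. Up to symmetry, the only new lifting problem has v ∈ Q₁ and b ∈ X₂. Take any x ∈ Q₂. If h(x) is not adjacent to b, then x is a lift of b at v. Otherwise take a lift of b at x within Q₂. It is also adjacent to v.

For niceness, suppose U induces a matching and meets each class in 0 or 2 leaves. Its two parts U₁ and U₂ have even size, so an even number of matching edges run between them. The edges between them form a complete bipartite graph on subsets of U₁ and U₂, so there is at most one. Hence there is none, and a nonempty U_j contradicts the niceness of C_j.

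At the initial position we obtain a skew fibration h: C → G with a nice colouring.

### Verifying (P1)–(P3)

Every non-root node v of C comes from a node step or a closed position. Let ω(v) be the target world of that step, or the world of the leaf item used. Put ω(r) = w₀. For a quantifier node v, let τ(v) be the term assigned at its step. By construction, the item from which v arose has world ω(π(v)), and its assignment is given by τ on the proper ancestors of v.

**(P1).** Extend τ to the auxiliary unknowns of equality chains, using the ground chains at the closed positions. Replace the parameter of each eigen node y of C by y itself, and replace all other parameters by one fresh unknown. The result unifies all constraints.

This unifier is an instance of σ. Hence a dependency y → x implies that the parameter of y occurs in τ(x).

**(P2), first part.** Every tree arc and every dependency therefore goes strictly forward along a branch of the tableau. They form no cycle.

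**(P3).** Let L ≠ CL. The map ω weakly increases along every arc of F that is not an exit. For arcs of types 1 and 2 this follows from the tableau rules. For type 3 it follows from the closing condition, and for type 4 from availability of terms.

Fix a door c and put

B = {v : ω(v) ≥ ω(c)}.

This set contains c, omits the root, and is closed under arcs that are not exits.

Let d ≠ c be a door in B. If ω(d) = ∞, then ω(π(d)) = ∞. Otherwise ω(d) is a world created by the step of d, and so differs from ω(c). Then ω(c) < ω(d), which gives ω(c) ≤ ω(π(d)). In both cases π(d) ∈ B.

So no arc other than the exit of c leaves B. Thus R(c) ⊆ B, proving (P3).

**(P2) for CD.** If v ∈ R(c) ∖ {c}, then ω(v) ≥ ω(c). The world ω(c) must therefore already exist when v arises. So the additional arcs c → v also go strictly forward in the tableau.

This proves completeness, and with it Theorem 1(a) and (d). ∎

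## 8. Complexity

**Proof of Theorem 1(b).** The cograph and skew fibration conditions, and the forms of the classes, are checked directly.

The constraints have polynomial size. Unifiability can be decided, and a most general unifier computed as a shared term graph, in polynomial time [16]. The dependencies are then found by reachability in that term graph. Conditions (P2) and (P3) require one graph search per door and an acyclicity test.

Niceness is decidable in polynomial time for cographs whose classes have size at most two [1, §3]. We reduce to that case. For each class κ, add a separate clique {v′ : v ∈ κ}, and recolour the resulting cograph by the pairs {v, v′}.

A nonempty union of these pairs induces a matching exactly when its old vertices induce a matching and meet each old class in 0 or 2 vertices. So the new colouring is nice exactly when the old one is. ∎

**Proof of Theorem 1(c).** We use tree-shaped proofs with the logical rules of G3c or G3i [17]. The multi-succedent version of G3i works equally well. An initial sequent must contain an instance of one of (A1)–(A4), with its negative atoms on the left and its head on the right. The number n counts sequents and the rewriting steps in initial sequents.

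Rename eigenvariables apart, and replace all other free variables by the initial parameter. Read the proof from its conclusion as a tableau. In the classical case there is only one world.

In the intuitionistic case, maintain a current world. Succedent formulas are items at that world, and antecedent formulas are items at or below it. The right rules for ⇒ and ∀ create a new current world. The left rules for ⇒ and ∀ move to the current world. All other rules keep the world of their item. Every parameter is born at or below the current world, so all witness terms are available.

Each inference uses at most one node step, followed by at most one union or join step. An initial sequent with k rewriting steps contributes at most k + 2 leaves. The extraction in Section 7 therefore gives at most 2n nodes besides the root. ∎

**Why equality classes carry data.** Suppose a class were a bare set of leaves, and correctness asked only for a substitution making every head follow equationally from the negative atoms of its class. For finite sets of equations E_i, consider

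∃x₁ … ∃x_m ⋀_i (⋀E_i ⇒ s_i = t_i).

Take the identity map, with one class for each i. The flattening is complete multipartite with these classes as its parts, so the colouring is nice. There are no eigen nodes, and no room contains the root.

Correctness would then be exactly the existence of one substitution θ such that the ground equations E_iθ entail s_iθ = t_iθ for every i. This is simultaneous rigid E-unification, which is undecidable by Degtyarev and Voronkov [18].
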